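\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Wh}{\operatorname{Wh}}

\title{On the classification of odd-dimensional manifolds with arbitrary fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small \centerline{Abstract}
Kreck's criterion (\cite{K2}, Theorem 5) decides from the signature and the characteristic numbers of a bordism whether two closed $1$-connected $7$-manifolds with torsion free second homology are diffeomorphic. We extend it to all compact manifolds of odd dimension at least $5$, with no condition on the fundamental group, the homology or the boundary. The characteristic numbers take twisted coefficients, the signature comes from a Wall group, and there is one new obstruction, of order dividing $4$. For oriented $7$-manifolds the polarization can always be chosen so that this obstruction vanishes and two conditions suffice, as in Kreck's theorem. As an application we extend the Kreck-Stolz classification to spin quotients by cyclic groups of any order acting trivially on second cohomology.\par}

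\section{Introduction}

By a theorem of Kreck (\cite{K2}, Theorem 5), two closed simply connected $7$-manifolds with torsion free second homology are diffeomorphic exactly when they have matching polarizations which are joined by a bordism with vanishing signature and characteristic numbers. Our main theorem (Theorem \ref{main}) removes the hypotheses on the fundamental group, the homology and the boundary, and it holds in every odd dimension $\ge 5$. We describe a concrete application first.

Let $M$ be a closed spin $7$-manifold with fundamental group $\Z/m$. Suppose that the universal covering has $H^2(\widetilde M)\cong\Z$ and $H^3(\widetilde M)=0$, and that $H^4(\widetilde M)$ is finite and generated by the square of a generator of $H^2(\widetilde M)$. The Aloff-Wallach spaces and the positively curved Eschenburg spaces have this cohomology. Suppose also that $\Z/m$ acts trivially on $H^2(\widetilde M)$, which is automatic for $m$ odd. Since $H^3(\Z/m;\Z)=0$, there is a $3$-connected map $M\to \mathbb CP^\infty\times B\Z/m$. We call such a map together with a spin structure a {\bf marking}. It determines a class $x\in H^2(M)$.

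A marked manifold has Kreck-Stolz invariants $s_i(M,x)\in\Q/\Z$ for $i=1,2,3$, which we recall in section 4. It also has an Atiyah-Singer invariant $\rho(M)$ and a Reidemeister torsion $\tau(M)$.

\begin{theorem}\label{cyclic}
Two such marked manifolds are diffeomorphic, preserving the markings, if and only if they represent the same element of the finite group $\Omega_7^{Spin}(\mathbb CP^\infty\times B\Z/m)$ and have the same invariants
$$s_1,\quad s_2,\quad s_3,\quad \rho,\quad \tau .$$
\end{theorem}

For $m=1$ this is the spin case of the theorem of Kreck and Stolz \cite{K-S}, \cite{K-S2}. Certain homogeneous $7$-manifolds with cyclic fundamental group were classified by Ottenburger \cite{Ot}.

We turn to the main theorem, and state it here for oriented $7$-manifolds. Let $B\to BSO$ be a fibration, $\pi=\pi_1(B)$ and $\Lambda=\Z\pi$. A {\bf polarization} of $M$ is a $3$-connected lift $M\to B$ of the normal Gauss map such that $H^4(B;N)\to H^4(M;N)$ is onto for every $\Lambda$-module $N$. It is {\bf strict} if $H^5(B,M;N)=0$ for every $N$.

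The polarizations of \cite{K2} are strict. There $B$ is the product of the normal $2$-type with $K(\Z^r,4)$. We show that every compact connected oriented $7$-manifold has a strict polarization in a fibration over its normal $2$-type with fibre a $K(G,4)$. Up to factors $K(\Lambda^r,4)$, one such fibration serves for a whole bordism class over the normal $2$-type (Theorem \ref{exist}).

Let $(W,l)$ be a $B$-bordism relative to the boundary between polarized manifolds $M$ and $M'$. For $x\in H^4(B,M;N)$ and $y\in H^4(B,M';N')$ we have the {\bf twisted characteristic number}
$$\langle l^*x\cup l^*y,[W,\partial W]\rangle\in N\otimes_\Lambda \overline{N'} .$$
If these numbers vanish and the polarization of $M$ is strict, then $W$ has a {\bf signature} $\sigma(W)$ in the Witt group $L_8(\pi)$ of based nonsingular quadratic forms over $\Lambda$. The general case reduces to the one where $\pi_4(B,M)$ is free of finite rank. Then $\sigma(W)$ is the intersection form on the kernel of $H_4(W;\Lambda)\to H_4(B;\Lambda)$, divided by its radical.

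\begin{theorem}\label{seven}
Let $M$ and $M'$ be compact connected oriented $7$-manifolds, and fix a strict polarization of $M$ in $B$. A diffeomorphism $\partial M\to\partial M'$ (possibly empty) extends to an orientation preserving diffeomorphism $M\to M'$ if and only if there are a strict polarization of $M'$ in $B$, agreeing with that of $M$ on the boundary, and a $B$-bordism $(W,l)$ relative to the boundary such that
\begin{itemize}
\item[-] $\langle l^*x\cup l^*y,[W,\partial W]\rangle=0$ in $\Lambda$ for all $x\in H^4(B,M;\Lambda)$ and $y\in H^4(B,M';\Lambda)$,
\item[-] $\sigma(W)=0$ in $L_8(\pi)$.
\end{itemize}
The diffeomorphism can be chosen compatible with the polarizations.
\end{theorem}

Often it is more convenient to use a polarization which is not strict, for example in the twisted product $B_0[G]$ of the normal $2$-type $B_0$ with $K(G,4)$. Theorem \ref{main} covers all polarizations. In this generality there is a further obstruction $\theta(W)$, of Arf invariant type and of order dividing $4$, and it cannot be omitted (Remark \ref{examples}). The signature is then defined modulo a subgroup. We show that this subgroup maps to zero when $2$ is inverted in $\Lambda$, but we do not compute it in general.

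For many finite groups the conditions become numerical. This is our second application.

\begin{theorem}\label{finite}
Let $\pi$ be finite cyclic, or of odd order with $SK_1(\Z\pi)=0$. Let $M$ and $M'$ be closed oriented $7$-manifolds with fundamental group $\pi$, polarized in $B$. Assume one of the following:
\begin{itemize}
\item[(i)] the polarization of $M$ is strict;
\item[(ii)] $\pi$ has odd order, $B=B_0[G]$ with $G$ finitely generated, and neither $\pi_2(M)$ nor $G$ has $2$-torsion.
\end{itemize}
Then there is a diffeomorphism compatible with the polarizations if and only if there is a $B$-bordism whose twisted characteristic numbers and multisignature vanish, and the Reidemeister torsions of $M$ and $M'$ agree in the sense of section 3.
\end{theorem}

Kreck's theorem grew out of \cite{K-S} and \cite{K1}, Theorem 6, and it implies the classification of $2$-connected $7$-manifolds by Crowley and Nordstr\"om \cite{C-N}. The only manifolds with boundary it treats are cylinders, and \cite{K2} expresses the expectation that more general boundaries can be handled. Recently Xu \cite{Xu} classified a family of simply connected $7$-manifolds with torsion in $H_2$, and Hu and Liu \cite{H-L} determined mapping class groups of simply connected $6$-manifolds with torsion free homology.

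For general fundamental groups, modified surgery \cite{K1} gives an obstruction in a monoid. Sixt \cite{Si} showed that, up to Whitehead torsion, it is elementary if and only if it admits a flip-isomorphism of a special kind with vanishing quadratic signature. The idea of passing from the monoid to a set of elements of a Wall group is his. What we add is that for polarized manifolds this passage is governed by cup products and the explicit invariant $\theta$. No isomorphism between the homology groups, linking forms or chain complexes of $M$ and $M'$ has to be given.

\section{Main theorem}

Fix $q\ge3$ and put $\eps=(-1)^q$. Let $B\to BO$ be a fibration with $B$ connected, with fundamental group $\pi$ and orientation character $w$. We give $\Lambda=\Z\pi$ the involution $\bar\gamma=w(\gamma)\gamma^{-1}$. Modules are right modules, and $\overline N$ is the left module associated with $N$. Maps to $B$ are treated as inclusions by means of mapping cylinders. For a module $G$ we write $B[G]\to B$ for the fibration with section and with fibre $K(G,q)$ whose lifts classify $H^q(-;G)$.

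Let $M$ be a compact connected smooth $(2q-1)$-manifold. A {\bf polarization} of $M$ is a $(q-1)$-connected normal $B$-structure such that
$$H^q(B;N)\to H^q(M;N)$$
is onto for all modules $N$. It is {\bf strict} if $H^{q+1}(B,M;N)=0$ for all $N$. We put
$$H=\pi_q(B,M)=H_q(B,M;\Lambda),$$
so that $H^q(B,M;N)=\Hom(H,N)$. By the universal coefficient spectral sequence, strictness means that $H$ is projective and $H_{q+1}(B,M;\Lambda)=0$.

If $P$ is projective, then $H_q(B[P],B;\Lambda)=P$ and $H_{q+1}(B[P],B;\Lambda)=0$, by the K\"unneth formula in the universal covering. Since $B$ is a retract of $B[P]$, the section carries (strict) polarizations in $B$ to (strict) polarizations in $B[P]$, and it replaces $H$ by $H\oplus P$.

Let $M'$ be a second polarized manifold, with module $H'$, whose boundary is identified with $\partial M$ as a $B$-manifold. Let $(W,l)$ be a $B$-bordism from $M$ to $M'$. All bordisms, including bordisms between bordisms, are relative to the boundary. We define three invariants of $W$.

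\medskip\noindent{\bf Characteristic numbers.} Let $\iota\in H^q(B,M;H)$ and $\iota'\in H^q(B,M';H')$ correspond to the identity maps, and put
$$\Delta(W)=\langle l^*\iota\cup l^*\iota',[W,\partial W]\rangle\in H\otimes_\Lambda\overline{H'}.$$
This depends only on the image of $[W,\partial W]$ in the homology of $(B,\partial W)$, so it is a bordism invariant. It vanishes if and only if all twisted characteristic numbers vanish. If $H$ and $H'$ are projective, it suffices to test with coefficients in $\Lambda$.

\medskip\noindent{\bf The signature.} We use the following standard facts.
\begin{itemize}
\item[(S1)] (\cite{Wa}, Theorems 1.1 and 5.2, and \cite{K1}, proof of Theorem 3.) If $\pi_1(W)=\pi$, the elements of $\pi_{q+1}(B,W)$ determine regular homotopy classes of framed immersed $q$-spheres. Intersections and self-intersections define an $\eps$-quadratic form $(\lambda,\mu)$ on this module. If $U$ is a based free module of finite rank and the form vanishes on the image of $U\to\pi_{q+1}(B,W)$, one can do surgery over $B$ on the basis. Spheres orthogonal to $U$ can be moved off the surgery spheres. If $C_*(W,M;\Lambda)$ is simply equivalent to a based module $F$ in degree $q$, then after surgery it is simply equivalent to $U\to F\to U^*$, where the second map is given by intersection numbers.
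\item[(S2)] (\cite{K1}, Proposition 4.) If $B$ has finite $q$-skeleton, surgeries below the middle dimension make $l$ $q$-connected.
\item[(S3)] (\cite{K1}, Theorem 2.) Two $B$-bordant $2q$-manifolds with $q$-connected maps to $B$ become diffeomorphic, over $B$ and relative to the boundary, after connected sum with suitable numbers of copies of $S^q\times S^q$. We call such a connected sum a stabilization.
\end{itemize}

Let $L_{2q}(\pi,w)$ be the Witt group of nonsingular $\eps$-quadratic forms on based free modules, modulo simple isometries and standard hyperbolic forms. As in \cite{K1}, the adjoint need not be simple. Its torsion is a homomorphism to $\Wh(\pi)$ with kernel Wall's group $L^s_{2q}(\pi,w)$. The inverse of a form is its negative with the dual basis, since the diagonal is a based Lagrangian of their sum.

We call $W$ a {\bf Wall bordism} with form $V$ if $\pi_1(W)=\pi$, $V$ is a based nonsingular form, and there is a map $V\to\pi_{q+1}(B,W)$ preserving $\lambda$ and $\mu$ with the following property: if $Y$ is obtained from $W$ by attaching $(q+1)$-cells along the basis of $V$, then $M\to Y$ is a simple homotopy equivalence.

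In this case $C_*(W,M;\Lambda)$ is simply equivalent to $V$ in degree $q$. By duality $C_*(W,M';\Lambda)$ is simply equivalent to $V^*$, and $V\to H_q(W,M';\Lambda)=V^*$ is the adjoint of $\lambda$. Hence $M'\to Y$ is a homotopy equivalence as well. We obtain a homotopy equivalence $M'\to M$ over $B$ of degree one, whose torsion is that of $V$ up to sign. For any $W$ we put
$$\sigma(W)=\{[V]\in L_{2q}(\pi,w)\mid W \text{ is bordant to a Wall bordism with form } V\},$$
and $I(M)=\sigma(M\times[0,1])$. The proof of Theorem \ref{main} computes elements of $\sigma(W)$ from the intersection form of $W$.

\medskip\noindent{\bf The secondary obstruction.} Assume for now that $H$ is finitely generated. Then $B$ has finite $q$-skeleton, and we make $l$ $q$-connected. The pairs $(W,M)$ and $(W,M')$ are $(q-1)$-connected. By duality their chain complexes are equivalent to the single modules
$$F=H_q(W,M;\Lambda),\qquad F'=H_q(W,M';\Lambda)$$
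in degree $q$. After stabilization these have preferred bases which are dual to each other, and we identify both with the column vectors $\Lambda^n$. Put
$$K=\pi_{q+1}(B,W)=H_{q+1}(B,W;\Lambda).$$
Let $f\colon K\to F$ and $g\colon K\to F'$ be the boundary maps, with images $A$ and $A'$. For each left module $N$ we have an exact sequence
\begin{equation}\label{seq}
0\to H_{q+1}(B,M;N)\to K\otimes_\Lambda N\to F\otimes_\Lambda N\to H\otimes_\Lambda N\to0,
\end{equation}
and similarly for $M'$. In particular $H=F/A$ and $H'=F'/A'$.

For a matrix $c$ let $c^*$ be the conjugate transpose and $c^\dagger=\eps c^*$. If $x,y\colon\Lambda^r\to K$ are homomorphisms, then $fx$, $gx$ and $\lambda(x,y)$ are matrices, and $\mu(x)$ is a square matrix modulo those of the form $\eta-\eta^\dagger$. They satisfy
\begin{equation}\label{rules}
\begin{gathered}
\lambda(x,y)=(gx)^*fy=\eps(fx)^*gy,\qquad \lambda(x,x)=\mu(x)+\mu(x)^\dagger,\\
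\mu(x+y)=\mu(x)+\mu(y)+\lambda(x,y),\qquad \mu(xc)=c^*\mu(x)c .
\end{gathered}
\end{equation}
A stabilization adds $\Lambda^r\oplus\Lambda^r$ to each of $K,F,F'$. On this summand $f(\alpha,\beta)=(\alpha,\beta)$, $g(\alpha,\beta)=(\eps\beta,\alpha)$ and $\mu(\alpha,\beta)=\alpha^*\beta$.

The polarizations enter through one fact: there are homomorphisms $a\colon F\to F'$ and $b\colon F'\to F$ with
\begin{equation}\label{ab}
af=g,\qquad bg=f .
\end{equation}
Indeed, let $c\in H^q(W;F')$ be the image of the identity in $H^q(W,M';F')=\Hom(F',F')$. Choose $y\in H^q(B;F')$ with the same restriction to $M$ as $c$. Then $c-l^*y$ comes from some $a\in H^q(W,M;F')=\Hom(F,F')$. The class $l^*y$ vanishes on the image of $K$ in $H_q(W;\Lambda)$, so evaluation on this image gives $g=af$. The polarization of $M'$ gives $b$ in the same way.

Let $\fa$ be the right ideal of $n\times n$ matrices with columns in $A$. Then $\fa^*$ is a left ideal, and $\fa\fa^*$ consists of the sums of matrices $yz^*$ with $y,z\in A$. Identify $F\otimes_\Lambda\overline{F'}$ with the $n\times n$ matrices by $y\otimes y'\mapsto yy'^*$. The cup product pairing is dual to the intersection pairing, so $\Delta(W)$ is, up to sign, the image of the identity matrix. Thus $\Delta(W)=0$ if and only if there is $u\colon\Lambda^n\to K$ with
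\begin{equation}\label{u}
gu=1-T^*,\qquad T\in\fa .
\end{equation}
Define
$$Z(H)=\{\chi\mid \chi+\chi^\dagger\in\fa\}\big/\big(\{\eta-\eta^\dagger\}+\fa\fa^*\big).$$
Call $\delta\colon\Lambda^n\to K$ a {\bf cycle} if $f\delta\in\fa^*$. By \eqref{ab} this is equivalent to $g\delta\in\fa^*$. For a cycle put $\omega(\delta)=f\delta+\mu(\delta)\in Z(H)$, and let $\Theta(M)$ be the quotient of $Z(H)$ by all $\omega(\delta)$. If $u$ satisfies \eqref{u}, then $\lambda(u,u)=(1-T)fu\in\fa$, and we define
$$\theta(W)=[\mu(u)]\in\Theta(M).$$

\begin{proposition}\label{theta}
The group $Z(H)$ depends only on $H$, and $\omega$ is a homomorphism $H_{q+1}(B,M;\overline H)\to Z(H)$ depending only on the polarization of $M$. Its cokernel $\Theta(M)$ is annihilated by $4$. If $\Delta(W)=0$, then $\theta(W)$ is a well defined bordism invariant. It vanishes if and only if \eqref{u} has a solution for which $\mu(u)$ is represented by an element of $\fa\fa^*$.
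\end{proposition}

\begin{proof}
Let $F_1\to H$ be another surjection from a free module of finite rank, with corresponding ideal $\fa_1$. A map $\phi\colon F\to F_1$ over $H$ induces $\chi\mapsto\phi\chi\phi^*$. Two such maps differ by a map $\psi$ into the kernel of $F_1\to H$. Replacing $\phi$ by $\phi+\psi$ changes the class of $\phi\chi\phi^*$ by that of $\phi(\chi+\chi^\dagger)\psi^*+\psi\chi\psi^*\in\fa_1\fa_1^*$. So $Z(H)$ is well defined up to canonical isomorphism.

For cycles we have $\lambda(\delta,\delta')=(g\delta)^*f\delta'\in\fa\fa^*$, so $\omega$ is additive. It vanishes on $ky^*$ for $k\in K$ and $y\in A$. By \eqref{seq} the cycles modulo these elements form $H_{q+1}(B,M;\overline H)$.

The map $\omega$ is unchanged by stabilization and by enlarging $W$ at the end $M'$ to another bordism which is $q$-connected over $B$. In both cases we have a map of the modules $K$ preserving $\mu$ and a compatible map $\phi$ of the modules $F$, and $\omega(\delta\phi^*)=\phi\,\omega(\delta)\phi^*$. If $W_1$ and $W_2$ both start at $M$, then $W_1\cup-W_1\cup W_2$ is such an enlargement of $W_1$, and by (S3) it is stably diffeomorphic to $W_2$. Hence $\omega$ depends only on the polarization of $M$.

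Given $\chi\in Z(H)$, choose $\delta$ with $f\delta=\chi+\chi^\dagger$. This is a cycle, and $\omega(\delta)=2\chi+\mu(\delta)$. In $Z(H)$ we have $2\mu(\delta)=\lambda(\delta,\delta)=0$. So $4\chi=2\omega(\delta)$.

The solutions of \eqref{u} are the maps $u+\delta$ with $\delta$ a cycle, and in $Z(H)$
$$\mu(u+\delta)=\mu(u)+\mu(\delta)+(1-T)f\delta=\mu(u)+\omega(\delta).$$
This shows that $\theta(W)$ does not depend on $u$, and it proves the last assertion. Under stabilization we extend $u$ by $g^{-1}$ on the new summand. This changes $\mu(u)$ by an element of the new $\fa\fa^*$. Bordism invariance now follows from (S3).
\end{proof}

For infinite $\pi$ the module $H$ need not be finitely generated. In that case build $B$ from $M$ by attaching cells of dimension $\ge q$, and consider the finite subcomplexes $B_\alpha$ containing the image of $W$. The map $M\to B_\alpha$ is $(q-1)$-connected, and so is $M'\to B_\alpha$ for large $\alpha$. To see this, note that $M'\to B_\alpha$ is an isomorphism on $\pi_i$ for $i\le q-2$. The finitely generated module $H_{q-1}(B_\alpha,M';\Lambda)$ maps onto the corresponding module of each larger subcomplex, and it dies in $B$.

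Both maps are then polarizations in $B_\alpha$, since restriction from $B$ factors through $B_\alpha$. By compactness, $\Delta(W)$ vanishes over $B$ if and only if it vanishes over some $B_\alpha$, and $\sigma(W)$ is the increasing union of the sets formed over the $B_\alpha$. We write $\theta(W)=0$ if $\Delta(W)$ and $\theta(W)$ vanish over some $B_\alpha$.

\begin{theorem}\label{main}
Let $M$ and $M'$ be compact connected manifolds of dimension $2q-1\ge5$, polarized in $B$, and let $W$ be a $B$-bordism between them relative to the boundary.

\smallskip\noindent
a) The set $\sigma(W)$ is nonempty if and only if $\Delta(W)=0$ and $\theta(W)=0$. In this case it is a coset of the subgroup $I(M)$, and $M$ and $M'$ are homotopy equivalent over $B$.

\smallskip\noindent
b) $W$ is bordant to an $s$-cobordism if and only if
\begin{itemize}
\item[-] $\Delta(W)=0$,
\item[-] $\theta(W)=0$,
\item[-] $\sigma(W)=0$ in $L_{2q}(\pi,w)/I(M)$.
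\end{itemize}
Thus the identification of the boundaries extends to a diffeomorphism compatible with the polarizations if and only if some bordism satisfies these conditions.

\smallskip\noindent
c) The image of $I(M)$ in the Witt group of unbased $\eps$-hermitian forms over $\Lambda[\frac12]$ is zero.

\smallskip\noindent
d) If the polarization of $M$ is strict, then $I(M)=0$. If moreover $q$ is even and $w$ is trivial, then $\Delta(W)=0$ implies $\theta(W)=0$.
\end{theorem}

Theorem \ref{seven} follows from b) and d), since $H$ and $H'$ are projective there. For necessity one transports the polarization by the diffeomorphism and takes the cylinder. For $M=M'=Q\times[0,1]$ the theorem is a criterion for a diffeomorphism of any closed connected manifold $Q$ of even dimension $\ge4$ to be pseudo-isotopic to the identity. In that case $\partial W$ is the mapping torus.

Let us see how Theorem 5 of \cite{K2} follows. There $\pi=1$, $H_4(B)$ and $H_4(M)$ are free, $H_5(B)=0$, and $H^4(B)\to H^4(M)$ is onto. Hence $H^5(B,M;\Z)=0$ and $H_5(B,M)\subset H_4(M)$, so $H$ is free and $H_5(B,M)=0$. Thus the polarizations are strict, and $\Delta(W)$ is detected rationally. The multiplicative tangential isomorphism (for a mapping torus, the good normal structure and the trivial action on homology) implies that all classes in $H^4(B,M;\Q)$ and $H^4(B,M';\Q)$ lift to $H^4(B,\partial W;\Q)$. So $\Delta(W)$ consists of the characteristic numbers used in \cite{K2}. Finally $L_8(1)$ is detected by the signature, and the signature of a Wall bordism is that of its form.

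\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1: formal properties of $\sigma$.} The composite of two Wall bordisms is a Wall bordism whose form is the orthogonal sum. The reverse of a Wall bordism is a Wall bordism with the negative form and the dual basis. Hence
$$\sigma(W_1)+\sigma(W_2)\subset\sigma(W_1\cup W_2),\qquad\sigma(-W)=-\sigma(W).$$
Since $W\cup-W$ is bordant to $M\times[0,1]$, it follows that $I(M)$ is a subgroup and that $\sigma(W)$ is empty or a coset of it.

An $s$-cobordism is a Wall bordism with form $0$. Conversely, if the form of a Wall bordism is zero in $L_{2q}(\pi,w)$, it has a based Lagrangian after stabilization, and by (S1) surgery on it gives an $s$-cobordism. So b) follows from a) and the $s$-cobordism theorem. By the discussion before the theorem, we may assume for a) and c) that $H$ is finitely generated and $l$ is $q$-connected.

\medskip
{\it Step 2: extending the intersection form to $F$.} Assume $\Delta(W)=0$ and choose $u$ and $T$ as in \eqref{u}. Let $J\subset F$ and $J'\subset F'$ be the annihilators of $A'$ and $A$ respectively. For $y\in J$ we have $(1-T)y=(gu)^*y=0$. For $y'\in J'$ we have $T^*y'=0$, so $y'=guy'$. Thus $J\subset A$ and $J'\subset A'$. By \eqref{rules}, $J=f(R)$ and $J'=g(R)$, where $R\subset K$ is the radical of $\lambda$. By \eqref{ab}, $a$ restricts to isomorphisms $A\to A'$ and $J\to J'$.

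We claim that there is an isomorphism $\Phi\colon F\to F'$ such that $\Phi f=g$ and such that $D=\Phi^\dagger-\Phi$ satisfies
\begin{equation}\label{D}
D(F)\subset A',\qquad D(A)\subset J',\qquad D(J)=0 .
\end{equation}
For $k,k'\in K$ we have $(fk')^*a^\dagger fk=\eps(gk')^*fk=(fk')^*afk$. Therefore
\begin{equation}\label{dag}
(a^\dagger-a)(A)\subset J' .
\end{equation}
In particular $a^\dagger(A)\subset A'$, and in the same way $b^\dagger(A')\subset A$. Since $ba-1$ vanishes on $A$, its adjoint $a^\dagger b^\dagger-1$ has image in $J'$. Similarly $b^\dagger a^\dagger-1$ has image in $J$. Hence $a^\dagger$ induces an isomorphism $H\to H'$. Put
$$\Phi=a+T^*(a^\dagger-a).$$
By \eqref{dag}, $\Phi=a$ on $A$. Moreover $\Phi-a^\dagger=gu(a-a^\dagger)$ has image in $A'$. So $\Phi$ induces isomorphisms $A\to A'$ and $H\to H'$, and it is an isomorphism.

As $\Phi-a$ vanishes on $A$, the map $\Phi^\dagger-a^\dagger$ has image in $J'$. This gives the first inclusion in \eqref{D}. The second is \eqref{dag} with $\Phi$ in place of $a$. The third follows from the first because $D^\dagger=-D$. Note that $\Phi^{-1}D$ is nilpotent, so $\Phi$ is an almost symmetric form in the sense of Clauwens \cite{Cl}.

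\medskip
{\it Step 3: reductions.} A {\bf reduction} is a map $j\colon U\to K$ from a based free module of finite rank such that $\mu(j)=0$ and such that $(gj)^*\colon F\to U^*$ is onto, with kernel contained in $A$. A reduction remains one after stabilization. We claim that some stabilization of $W$ has a reduction if and only if $\Delta(W)=0$ and $\theta(W)=0$.

Given a reduction, choose $s\colon U^*\to F$ with $(gj)^*s=1$ and put $u=js^*$. Then $1-(gu)^*=1-s(gj)^*$ has image in $\ker(gj)^*\subset A$. So $u$ satisfies \eqref{u}, and $\mu(u)=s\mu(j)s^*=0$.

Conversely, suppose that both invariants vanish. By Proposition \ref{theta} there is a solution of \eqref{u} with
$$\mu(u)=-C_1C_2^*,$$
where $C_1$ and $C_2$ are $n\times r$ matrices with columns in $A$. We may assume that the columns of $T$ occur among those of $C_1$, by appending them to $C_1$ and appending zero columns to $C_2$. Stabilize $r$ times and put
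$$j=(u,C_1^*,C_2^*)\colon\Lambda^n\to K\oplus\Lambda^r\oplus\Lambda^r .$$
Then $\mu(j)=\mu(u)+C_1C_2^*=0$, and
$$(gj)^*(y,\alpha,\beta)=(1-T)y+\eps C_2\alpha+C_1\beta .$$
This map is onto, because the image of $C_1$ contains that of $T$. If $(y,\alpha,\beta)$ is in its kernel, then $y=Ty-\eps C_2\alpha-C_1\beta\in A$. So $j$ is a reduction.

\medskip
{\it Step 4: reductions and Wall bordisms.} Let $j$ be a reduction. Then $\Delta(W)=0$, so Step 2 applies. The maps $gj$ and $fj=\Phi^{-1}gj$ are split injective, and $(gj)^*fj=\lambda(j,j)=0$. Put
$$V=\ker(gj)^*/\im fj,\qquad\text{so that}\qquad V^*=\ker(fj)^*/\im gj .$$
Since $(gj)^*=(fj)^*\Phi^*$, we get from \eqref{D}
\begin{equation}\label{ker}
\ker(fj)^*=\Phi^*(\ker(gj)^*)\subset\Phi^\dagger(A)\subset A' .
\end{equation}
Let $K_0\subset K$ be the orthogonal complement of $j(U)$. By \eqref{rules}, \eqref{ker} and the definition of a reduction, $f(K_0)=\ker(gj)^*$ and $g(K_0)=\ker(fj)^*$. Therefore $\Phi$ induces an isomorphism $V\to V^*$. It is the adjoint of the form which $\lambda$ induces on $V$.

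After further stabilization $V$ is free, with a preferred basis given by the complex $U\to F\to U^*$. Lift $V$ to $K_0$ and restrict $\mu$. We obtain a based nonsingular quadratic form. Do surgery on $U$, having moved the spheres representing the basis of $V$ off the surgery spheres. By (S1) the result is a Wall bordism with form $V$. Thus $[V]\in\sigma(W)$.

Every element of $\sigma(W)$ arises in this way from a stabilization of $W$. For let $W_0$ be a Wall bordism with form $V$ which is bordant to $W$. Its map to $B$ is $(q-1)$-connected. We make it $q$-connected by surgeries on finitely many $(q-1)$-spheres, which by general position miss the spheres representing $V$. Call the result $W_1$.

The dual $q$-spheres of these surgeries give a map $j\colon U\to\pi_{q+1}(B,W_1)$ with $\mu(j)=0$, orthogonal to $V$. Surgery on them gives back $W_0$. So the complex $U\to F\to U^*$ of $W_1$ has homology only in the middle, and this homology is the based module $V$. Hence $(gj)^*$ is onto and its kernel is $fj(U)+f(V)\subset A$. Thus $j$ is a reduction with form $V$. By (S3), $W_1$ is stably diffeomorphic to $W$. Together with Steps 1 and 3 this proves a).

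For later use we take annihilators in \eqref{ker} and find, for every reduction,
\begin{equation}\label{J}
J\subset\im fj .
\end{equation}

{\it Step 5: proof of c).} Over $\Lambda[\frac12]$ consider the $\eps$-hermitian form
$$\Psi=\tfrac12(\Phi+\Phi^\dagger)=\Phi\,(1+\tfrac12\Phi^{-1}D)$$
on $F$. The second factor is unipotent, so $\Psi$ is nonsingular. Let $j$ be a reduction. By \eqref{D} and \eqref{J}, $\Phi^{-1}D$ preserves $\im fj$. Hence $\Psi(\im fj)=\im gj$, and $\im fj$ is a sublagrangian with orthogonal complement $\ker(gj)^*$. By \eqref{D}, $\Psi$ agrees with $\lambda$ on $A$. So the form $V$ of Step 4 is Witt equivalent to $\Psi$ over $\Lambda[\frac12]$.

Under stabilization we can extend $\Phi$ by the hyperbolic form, which does not change the Witt class of $\Psi$. Thus all elements of $\sigma(W)$ have the image $[\Psi]$. Applied to the bordism class of $M\times[0,1]$ this gives c).

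\medskip
{\it Step 6: proof of d).} Passing from $B$ to $B[P]$ changes neither the vanishing of $\Delta(W)$ nor the set $\sigma(W)$, because $B$ is a retract of $B[P]$. So we may assume that $H$ is free. Then $B$ can be built from $M$ by attaching $q$-cells along a basis of $H$, and cells of dimension $\ge q+2$. The polarization of $M$ in each finite subcomplex is again strict. In view of a), we may therefore assume that $H$ is free of finite rank.

Let $\Delta(W)=0$. By \eqref{seq} and \eqref{ab}, $f$ and $g$ are injective. Thus $g$ identifies the radical $R$ with the direct summand $J'=H^*$ of $F'$. We give $R$ the basis dual to a basis of $H$. For the inclusion $j_0\colon R\to K$, the map $(gj_0)^*$ is the projection $F\to H$, with kernel $A$. So if $\mu$ vanishes on $R$, then $j_0$ is a reduction, with form $K/R$.

If $q$ is even and $w$ is trivial, every $c\in\Lambda$ with $c+\bar c=0$ has the form $d-\bar d$. Then $\lambda(k,k)$ determines $\mu(k)$, and $\mu$ does vanish on $R$. This proves the second assertion of d).

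For arbitrary $q$ and $w$, let $j\colon U\to K$ be any reduction of a stabilization of $W$. Stabilization does not change $R$. We regard $U$ as a submodule of $K$. By \eqref{J} we have $R\subset U$, so $\mu$ vanishes on $R$. Moreover $R$ is a direct summand of $U$, since $g(R)$ is one of $F'$. Removing the elementary subcomplex $R\to f(R)$ and the elementary quotient complex $H\to R^*$ from $U\to F\to U^*$ leaves
$$U/R\to K/R\to(U/R)^* .$$
So $U/R$ is a stably based sublagrangian of $K/R$, and the form $V$ of $j$ is $(U/R)^\perp/(U/R)$ with its preferred basis. Hence $[V]=[K/R]$. Thus $\sigma(W)$ has at most the one element $[K/R]$, and $I(M)=0$.
\end{proof}

\begin{remark}\label{examples}\rm
The condition on $\theta$ cannot be dropped. In dimension $7$ let $B=K(\Z/2,4)$ with the trivial bundle, $M=M'=S^7$ and $W=(S^7\times[0,1])\,\sharp\,(S^4\times S^4)$. Map $W$ to $B$ by the sum $x$ of the two generators of $H^4$. The signature of $W$ is zero and $\Delta(W)=x^2=0$ in $\Z/2$. But the Pontrjagin square of $x$ is $2\in\Z/4$, whereas $x=0$ on any Wall bordism. So $\theta(W)\ne0$.

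In dimension $9$ let $M=S^4\times S^5$ and let $M'$ be the unit tangent bundle of $S^5$. Let $W$ be the connected sum of the two disc bundles over $S^5$, stably framed and mapped to $B=K(\Z,5)$ by the projections. Both ends are strictly polarized. All classes of $H^5(B,M)$ and $H^5(B,M')$ map to zero in $H^5(B)$, so $\Delta(W)=0$. The intersection form of $W$ is zero as well. Yet $M$ and $M'$ are not homotopy equivalent \cite{J-W}. So $\theta$ can be nonzero for strict polarizations when $q$ is odd.
\end{remark}

The use of Theorem \ref{main} requires polarizations and a bordism. They are supplied by the next result, in which $B_0$ can be taken to be the normal $(q-2)$-type. It is proved in section 5.

\begin{theorem}\label{exist}
Let $M\to B_0$ be a $(q-1)$-connected normal structure on a compact connected $(2q-1)$-manifold.

\smallskip\noindent
a) It lifts to a polarization in $B_0[G]$, where $G=C_q(\widetilde M)/\partial C_{q+1}(\widetilde M)$ is formed from the cellular chains.

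\smallskip\noindent
b) It lifts to a strict polarization in a fibration $B\to B_0$ whose fibre is an Eilenberg-MacLane space of degree $q$.

\smallskip\noindent
c) Let $B$ be as in b), and let $M'\to B_0$ be $(q-1)$-connected and $B_0$-bordant to $M$. Then for large $r$ it lifts to a strict polarization in $B[\Lambda^r]$ which is bordant to that of $M$.
\end{theorem}

The bordism classes of bordisms between two given polarized manifolds differ by elements of $\Omega_{2q}(B)$. As in \cite{K2}, an explicit classification therefore needs the values of the invariants on closed manifolds. Section 4 carries this out in an example.

\section{$7$-manifolds with finite fundamental group}

In this section and the next, $q=4$, $\pi$ is finite and $w$ is trivial. We use two known facts about the groups in Theorem \ref{finite}. First, the multisignature is injective on $L^s_8(\pi)$ if $\pi$ is cyclic or of odd order \cite{H-T}. Second, the kernel of $\Wh(\pi)\to K_1(\Q\pi)/\pm\pi$ is $SK_1(\Z\pi)$, which vanishes for cyclic groups \cite{Ol}.

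Let $M$ and $M'$ be closed and polarized in $B$. The map $H_i(\widetilde M;\Q)\to H_i(\widetilde B;\Q)$ is injective for $i=0,1,2,4$, and the remaining degrees are dual to these. So there is at most one isomorphism $H_*(\widetilde M';\Q)\to H_*(\widetilde M;\Q)$ which commutes with the maps to $H_*(\widetilde B;\Q)$ and preserves intersection numbers. We say that {\bf the Reidemeister torsions agree} if this isomorphism exists and a $\Q\pi$-chain equivalence inducing it has trivial torsion in $K_1(\Q\pi)/\pm\pi$.

\begin{proposition}\label{odd}
If $\pi$ has odd order and $H$ is finitely generated without $2$-torsion, then $\Theta(M)=0$.
\end{proposition}

\begin{proof}
Since $4\Theta(M)=0$, it suffices to show that $Z(H)$ vanishes after localization at $2$. We work over $\Z_{(2)}\pi$. There $H$ is projective, as $|\pi|$ is invertible. Write matrices in block form with respect to $F=A\oplus H$. Then $\fa\fa^*$ consists of the matrices supported in the $(A,A)$ block. If $\chi+\chi^*\in\fa$, then $\chi+\chi^*$ is supported in this block. After removing the $(A,A)$ block of $\chi$ we thus have $\chi+\chi^*=0$. Since $w$ is trivial, such a matrix has the form $\eta-\eta^*$.
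\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
The conditions hold for a cylinder, so they are necessary. Let $W$ satisfy them. In case (i) we have $\theta(W)=0$ by Theorem \ref{main} d).

In case (ii) we check the hypothesis of Proposition \ref{odd}. The polarization gives inclusions
\begin{equation}\label{ext}
\operatorname{Ext}_\Z(H,\Z)\subset H^5(\widetilde B,\widetilde M;\Z)\subset H^5(\widetilde B;\Z).
\end{equation}
So it is enough to show that the finitely generated group $H_4(\widetilde B)$ has no $2$-torsion. Consider Whitehead's exact sequence $\pi_4(B)\to H_4(\widetilde B)\to\Gamma(\pi_2(M))$. The first map is injective, because $\pi_4(B)=\Z\oplus G$ is detected by $p_1$ and the fundamental class of $K(G,4)$. Neither outer group has $2$-torsion. Hence $\theta(W)=0$ in this case too.

By Theorem \ref{main} a), $W$ is bordant to a Wall bordism $W_0$ with some form $V$. The resulting homotopy equivalence $M'\to M$ lies over $B$ and has degree one, so it induces the isomorphism considered above. Its Whitehead torsion therefore vanishes, and $[V]\in L^s_8(\pi)$. The module $H_4(W_0;\Lambda)$ is the sum of $V$ and the image of $H_4(M;\Lambda)$, which lies in the radical. So $V$ has the multisignature of $W_0$, which is that of $W$. Thus $[V]=0$, and Theorem \ref{main} b) applies.
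\end{proof}

Polarizations as in (ii) exist whenever $\pi$ has odd order and $\pi_2(M)$ has no $2$-torsion. Indeed, the module $G$ of Theorem \ref{exist} a) has the same torsion as $H_4(\widetilde M)$, and this is dual to the torsion of $H_2(\widetilde M)$.

\section{Manifolds with cyclic fundamental group and $\pi_2=\Z$}

Let $M$ be a marked manifold as in Theorem \ref{cyclic}. We put $\pi=\Z/m$, with generator $t$, and $X=\mathbb CP^\infty\times B\pi$. For a spin $8$-manifold $W$ with $x\in H^2(W)$ and $H^4(\partial W;\Q)=0$ define the rational characteristic numbers
$$S_1=\frac{p_1^2-4\sign(W)}{896},\qquad S_2=\frac{2x^4-x^2p_1}{48},\qquad S_3=\frac{8x^4-x^2p_1}{12}.$$
They are integers for closed $W$, and $\Omega_7^{Spin}(\mathbb CP^\infty)=0$ \cite{K-S}, \cite{K-S2}. Their values modulo $\Z$ on a spin coboundary of $(M,x)$ are the invariants $s_i(M,x)$. The map
\begin{equation}\label{onto}
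(\sign,S_1,S_2,S_3)\colon\Omega_8^{Spin}(\mathbb CP^\infty)\to\Z^4
\end{equation}
is onto. To see this, evaluate on $\mathbb HP^2$ and on an almost parallelizable manifold of signature $224$, both with $x=0$, on $(S^2)^4$ with the diagonal class, and on the quadric in $\mathbb CP^5$ with the hyperplane class. The first two give $(1,0,0,0)$ and $(224,-1,0,0)$. The last two have $(S_2,S_3)=(1,16)$ and $(0,1)$.

The invariant $\rho(M)$ is a function on $\pi\setminus\{1\}$. For a bordism $W$ over $B\pi$, the difference of its values at $\gamma$ on the two ends is the equivariant signature $\sign(\gamma,\widetilde W)$ (\cite{Wa}, section 13B).

The group $\pi$ acts trivially on $H_*(\widetilde M;\Q)$. So the Reidemeister torsion $\tau(M)$ is defined in $(\Q\pi/\Sigma)^\times/\pm\pi$, where $\Sigma$ is the sum of the group elements \cite{Mi}. The group $\Wh(\pi)=(\Z\pi)^\times/\pm\pi$ injects into this group. For $m\le2$ it is trivial, and for $m>2$ the augmentation shows that a unit $\pm\gamma+k\Sigma$ has $k=0$.

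\begin{proof}[Proof of Theorem \ref{cyclic}]
Necessity is clear. We apply Theorem \ref{main} with $B=X\times BSpin$.

\medskip
{\it The marking is a polarization.} The homotopy fibre $E$ of $M\to X$ is the circle bundle over $\widetilde M$ with Euler class $x$. It is a $2$-connected closed $8$-manifold. The Gysin sequence and duality give $H_3(E)=\Z$, with trivial action of $\pi$, and $H_4(E)=0$. Let
$$e=e_0x^2+e_1x\xi+e_2\xi^2\in H^4(X)$$
be the transgression of a generator of $H^3(E)$, where $\xi$ generates $H^2(\pi;\Z)$. The Serre spectral sequence gives an exact sequence
$$H^4(X;N)\to H^4(M;N)\to H^1(\pi;N)\xrightarrow{\ \cup e\ }H^5(X;N).$$
Multiplication by $\xi$ is bijective on $H^i(\pi;N)$ for $i\ge1$. So the kernel of $\cup e$ is annihilated by $e_0,e_1,e_2$ and $m$. Suppose that a prime $p$ divides all four. Then $e=0$ modulo $p$, and the spectral sequence gives $\dim H^3(M;\mathbb F_p)=2+1$ and $\dim H^4(M;\mathbb F_p)=3+1$. This contradicts Poincar\'e duality. Hence $\cup e$ is injective, and we have a polarization.

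\medskip
{\it The characteristic numbers.} The module $H$ contains $H_4(\widetilde B)=\Z^2$ with finite index, and it is torsion free by \eqref{ext}. So $H\cong\Z^2$ with trivial action, and the same holds for $H'$. Thus $\Delta(W)\in H\otimes H'\cong\Z^4$ vanishes if and only if the rational numbers $x^4$, $x^2p_1$ and $p_1^2$ vanish.

Let $W$ be a $B$-bordism between $M$ and $M'$. Since the $s_i$ agree, the $S_i(W)$ are integers. By \eqref{onto} we can add a closed manifold so that $\sign(W)$ and all $S_i(W)$ are zero. Then $\Delta(W)=0$. Since the $\rho$-invariants agree, $\sign(\gamma,\widetilde W)=0$ for $\gamma\ne1$. The sum over all $\gamma$ is $m\cdot\sign(W)=0$. So the whole multisignature vanishes.

\medskip
{\it The obstruction $\theta$.} For $m$ odd it vanishes by Proposition \ref{odd}. Let $m$ be even. We use the notation of section 2, and a subscript $-$ denotes the substitution $t=-1$.

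As $F(t-1)\subset A$, the unimodular integer matrix $\Phi_-$ is symmetric by \eqref{D}. The homology of $M$ with coefficients in the real sign representation vanishes, and $\Phi_-$ represents the intersection form of $W$ with these coefficients. So $\Phi_-$ has signature zero. Put $v(y)=y_-^*\Phi_-y_-\bmod 2$ for $y\in F$. This is additive, and it vanishes on $A$ because $\lambda(k,k)_-=2\mu(k)_-$. Thus it defines $v\colon H\to\Z/2$.

For $y,z\in F$ let $[y,z]\in Z(H)$ be the class of $y(t-1)z^*$. It is biadditive and depends only on the images of $y$ and $z$ in $H$, and $[y,z]=-[z,y]$. These classes generate $Z(H)$. Indeed, for the presentation $\Lambda^2\to H$ the augmentation of any $\chi\in Z(H)$ is a skew-symmetric integer matrix. After subtracting it, $\chi$ is divisible by $t-1$.

Choose $k\in K$ with $fk=y(t-1)$. Then $\lambda(k,k)=(2-t-t^{-1})\,y^*\Phi^*y$. Putting $t=1$ shows that $\mu(k)\equiv\nu(t-1)$ modulo $(t-1)^2$ for some integer $\nu$. Putting $t=-1$ shows that $\nu\equiv v(y)$ modulo $2$. Hence
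$$\omega(kz^*)=[y,z]+v(y)[z,z].$$
Modulo these elements, $[y,z]=v(y)[z,z]=v(z)[y,y]$. So $[y,z]=0$ unless $v(y)=v(z)=1$, and all remaining symbols are equal and have order at most $2$.

Choose $c\in F'$ such that the augmentation of $c^*y$, as a function of $y$, is a homomorphism $H\to\Z$ lifting $v$. Then
$$\kappa\colon Z(H)\to\Z/2,\qquad \kappa(\chi)=\tfrac12(c^*\chi c)_- ,$$
is well defined, and $\kappa([y,z])=v(y)v(z)$. By the previous paragraph its kernel is generated by the elements $\omega(kz^*)$. It is therefore enough to show $\kappa(\mu(u))=0$.

Put $k_0=uc$. Then $\Phi fk_0=gk_0=c-T^*c\equiv c$ modulo $t-1$. So $(fk_0)_-$ is a characteristic vector of $\Phi_-$. By van der Blij's lemma (\cite{M-H}, Lemma II.5.2) its square is congruent to the signature modulo $8$. This square is $2\mu(k_0)_-=2(c^*\mu(u)c)_-$. Hence $\kappa(\mu(u))=0$, and $\theta(W)=0$.

\medskip
{\it The signature.} By Theorem \ref{main} a), $W$ is bordant to a Wall bordism with some form $V$. The torsion of the associated homotopy equivalence maps to the quotient of $\tau(M)$ and $\tau(M')$, so it vanishes. Thus $[V]\in L^s_8(\pi)$. Its multisignature is that of $W$, which is zero. So $[V]=0$, and Theorem \ref{main} b) gives the diffeomorphism.
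\end{proof}

\section{Construction of polarizations and bordisms}

\begin{proof}[Proof of Theorem \ref{exist}]
a) The projection $C_q(\widetilde M)\to G$ is a cocycle. Its class defines a lift to $B_0[G]$, which is again $(q-1)$-connected. Every $q$-cocycle with values in $N$ is the image of this one under a homomorphism $G\to N$. So the lift is a polarization.

\medskip
b) Attach $q$-cells to $M$ along generators of $\pi_q(B_0,M)$. We get a complex $Y$ with a $q$-connected map to $B_0$. Take the Moore-Postnikov factorization $Y\to B\to B_0$ in which the first map is $(q+1)$-connected and the fibre of the second has no homotopy above degree $q$. This fibre is $(q-1)$-connected, so it is an Eilenberg-MacLane space of degree $q$. The map $M\to B$ is $(q-1)$-connected. The groups $H^{q+1}(B,Y;N)$ and $H^{q+1}(Y,M;N)$ vanish, and hence so does $H^{q+1}(B,M;N)$.

\medskip
c) Let $W$ be a $B_0$-bordism. As in section 2, pass to a finite subcomplex over which both ends are $(q-1)$-connected, and make $W$ $q$-connected over it. Then $(W,M)$ and $(W,M')$ have cohomology only in degree $q$, and after stabilization $F=H_q(W,M;\Lambda)\cong\Lambda^r$. The only obstruction to extending the lift $M\to B$ over $W$ lies in a group $H^{q+1}(W,M;-)=0$. Together with the identity in $H^q(W,M;F)=\Hom(F,F)$, an extension gives a lift of $W$ to $B'=B[\Lambda^r]$. On $M$ it is the given strict polarization followed by the section. On $M'$ it is $(q-1)$-connected.

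We show that $H^q(B';N)\to H^q(W;N)$ is onto. Given a class on $W$, subtract a class from $B$ with the same restriction to $M$. The difference comes from $H^q(W,M;N)=\Hom(F,N)$, and so it comes from the factor $K(\Lambda^r,q)$ of $B'$. Since $H^q(W;N)\to H^q(M';N)$ is onto as well, $M'$ is polarized in $B'$.

Finally, the map $H^{q+1}(B',W;N)\to H^{q+1}(B';N)$ factors through $H^{q+1}(B',M;N)=0$. It is also the composite
$$H^{q+1}(B',W;N)\to H^{q+1}(B',M';N)\to H^{q+1}(B';N).$$
The first of these maps is onto, and the second is injective because $M'$ is polarized. So $H^{q+1}(B',M';N)=0$, and the polarization of $M'$ is strict.
\end{proof}

\end{document}
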